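\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,url}

\DeclareMathOperator{\LB}{\mathit{LB}}
\DeclareMathOperator{\BB}{\mathit{BB}}
\DeclareMathOperator{\K}{\mathit{K}}
\newcommand{\halt}{\textsf{halt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Counting Turing machines and their running times:\\
the Lazy Beaver conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Lazy Beaver number $\LB(n)$ is the least positive integer that is not the running time of an
  $n$-state, $2$-symbol Turing machine on a blank tape. Aaronson conjectured that $\LB(n)$ is
  within a polynomial factor of the number $D(n)$ of distinct machines
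  \cite[Conjecture 25]{Aaronson}.

  We disprove this conjecture. For all large $n$,
  \[
    \LB(n) \le (33.5\,n)^n \qquad\text{and}\qquad D(n) \ge (36.3\,n)^n ,
  \]
  even if $D(n)$ counts only machines without unreachable or equivalent states, up to renaming and
  reflection. The gap is exponential for every fixed alphabet.

  The same count shows that some $n$-state Busy Beaver has Kolmogorov complexity at most
  $\log D(n) - 0.11n$. Thus, unlike the longest running programs of an optimal machine, Busy
  Beavers are far from incompressible.
\end{abstract}

\section{Introduction}

Tibor Rad\'o~\cite{Rado} considered Turing machines with $n$ states, two symbols and one two-way
infinite tape, started on a tape filled with zeros. The largest running time of such a machine that
halts is the {\em Busy Beaver number} $\BB(n)$, and a machine that attains it is a {\em Busy
Beaver}. The function $\BB$ grows faster than every computable function.

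A computable relative of this function was introduced by Scott Aaronson~\cite{Aaronson}. The
{\em Lazy Beaver number} $\LB(n)$ is the least $t \ge 1$ such that no $n$-state machine halts after
exactly $t$ steps. Terry and Shawn Ligocki found that its values for $n = 2,\dots,6$ are $7$, $22$,
$72$, $427$ and $8407$, see~\cite{Wiki}. A machine has at most one running time, so $\LB(n)$ is at
most one more than the number $D(n)$ of distinct machines. Aaronson conjectured that this
pigeonhole bound is nearly tight:
\begin{equation}\label{eq:conjecture}
  \LB(n) \ge D(n)/n^{O(1)} .
\end{equation}
Informally, \eqref{eq:conjecture} says that all but $O(\log n)$ bits of a transition table can be
used to select a running time. There is good evidence for this. Gregory Chaitin~\cite{Chaitin}
showed that a machine can store about $n\log n$ bits in its own table and read them back, and this
technique, now called {\em introspection}, was used for Busy Beavers by Amir Ben-Amram and Holger
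Petersen~\cite{BenAmramPetersen}. It gives lower bounds of the form $\LB(n) \ge (cn)^n$,
see~\cite{Aaronson}, and $D(n)$ has the same form. Hence the conjecture is about the constant~$c$.

\bigskip
The strength of \eqref{eq:conjecture} depends on which tables are considered distinct. If we only
identify tables that differ by a renaming of the states, then $D(n)$ is at least about
$(16e\,n)^n \approx (43.5\,n)^n$. In this form the conjecture fails for a simple reason: most tables
have many unreachable states. The natural repair is to count only reduced tables, in which all
states are reachable and no two states are equivalent. This gives about $(36.35\,n)^n$ machines. We
work with this smaller count, and show that the conjecture is still false by an exponential factor.
Consequently it is false for every larger count as well.

The reason is that a Turing machine does not choose its input freely, as a finite automaton does.
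If the head turns around, it reads the symbol it has just written. In a typical reduced table, a
constant fraction of the states can be entered only in this way, and always on the same symbol.
The other instruction of such a state is never executed. Arguments that exclude an instruction by
looking a few steps back are a standard tool for proving that individual machines do not
halt~\cite{MachlinStout}. Here we use the simplest such argument for counting.

\bigskip
A second application concerns Kolmogorov complexity. On an optimal machine, the longest running
program of length at most $\ell$ has plain complexity $\ell + O(1)$, see~\cite{LiVitanyi} for
background. The analogous statement for Turing machines would be that a Busy Beaver has complexity
close to $\log D(n)$. We show that this fails by a linear number of bits.

\bigskip
Section~\ref{sec:prerequisites} fixes the model and counts reduced machines. In
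section~\ref{sec:relating} we bound the number of running times by a weighted number of
surjections. In section~\ref{sec:contrasting} we estimate this number and disprove the conjecture.
Section~\ref{sec:lower} gives an explicit version of the introspective lower bound, which shows that
$D(n)/\LB(n) = 2^{\Theta(n)}$. Section~\ref{sec:complexity} contains the application to complexity.
The disproof does not depend on the last two sections.

\section{Prerequisites}\label{sec:prerequisites}

We fix the number $k \ge 2$ of tape symbols. Constants in $O(\cdot)$ may depend on $k$, and $\log$
has base~$2$. A machine has states $1,\dots,n$, and state $1$ is initial. A {\em slot} is a pair of
a state and a symbol. The table assigns to each of the $kn$ slots either $\halt$ or an
{\em instruction}. An instruction consists of a {\em target} state and one of $2k$ {\em labels}; a
label is a symbol to be written together with a direction, left or right. The halting step counts
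as a step. (Whether it also writes and moves has no effect on running times.)

Let $R(n)$ be the number of different running times of $n$-state machines that halt on the blank
tape. Then
\begin{equation}\label{eq:pigeonhole}
  \LB(n) \le R(n) + 1 .
\end{equation}

Given a state and a word, we can follow the table as if it were a finite automaton reading this
word, and record the labels on the way. If we meet $\halt$, we record this and stop. Two states are
{\em equivalent} if their records agree for all words. A machine is {\em reduced} if every state can
be reached from state $1$ by some word, and no two different states are equivalent. From now on,
$D(n)$ is the number of reduced $n$-state machines with exactly one halting slot, up to renaming of
the states $2,\dots,n$ and up to exchanging left and right.

\medskip
We use two known results. Let $S(a,b)$ be the number of partitions of a set of size $a$ into $b$
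nonempty blocks. The first result is Korshunov's count of accessible automata~\cite{Korshunov}, in
the form given by Bassino and Nicaud~\cite{BassinoNicaud}. It is combined with the theorem of
Bassino, David and Sportiello~\cite{BDS} that the fraction of minimal automata among the accessible
ones has a positive limit.

\begin{theorem*}[\cite{Korshunov,BassinoNicaud,BDS}]
  Up to isomorphism, there are $\Theta\big(n\,2^n S(kn,n)\big)$ minimal complete deterministic
  automata with $n$ states over a $k$-letter alphabet.
\end{theorem*}

We abbreviate
\[
  Q(n) = (2k)^{kn}\, S(kn,n) .
\]
Adding one block of $k$ new elements to a partition shows that $Q(n+1) \ge 16\,Q(n)$.

\begin{lemma}\label{lem:machines}
  $D(n) \ge \Omega(Q(n))$.
\end{lemma}

\begin{proof}
  Take a minimal automaton and use its transitions as targets. Let the instruction in slot $(q,0)$
  move right iff $q$ is accepting, and choose all other directions and all written symbols
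  arbitrarily. This gives $(2k)^{kn}/2^n$ machines without halting slots. They are reduced: if a
  word $y$ separates two states of the automaton, then $y0$ gives different records. An accessible
  automaton has no nontrivial automorphism, so in total we obtain $\Omega(nQ(n))$ machines, no two
  of which differ by a renaming.

  In each of them, choose a spanning tree directed away from state $1$, and put $\halt$ in some slot
  $h$ outside this tree. All states remain reachable. They also remain inequivalent. Indeed, follow
  a separating word from two different states, up to the first difference in the old records.
  During this time the two current states are never equal. So either $h$ is not met and the
  difference remains, or at the first meeting exactly one record shows $\halt$. The erased
  instruction had $2kn$ possible values, and reflection identifies at most two machines. The lemma
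  follows.
\end{proof}

The second result is the usual description of a random surjection by independent variables. Let
$\zeta$ be the positive solution of $\zeta = k(1-e^{-\zeta})$, and let $Z_1,Z_2,\dots$ be independent
with
\[
  \Pr[Z_i = j] = \frac{\zeta^j}{j!\,(e^\zeta-1)} \qquad (j \ge 1).
\]
These variables have mean $k$. By the local limit theorem, the event $Z_1+\dots+Z_m = km$ has
probability $\Theta(m^{-1/2})$. Consider the surjections from the $km$ slots of $m$ states onto
these states, and call the number of preimages of a state its {\em degree}. There are
$(km)!/\prod_i j_i!$ surjections with degrees $j_1,\dots,j_m$. Hence the degrees of a uniformly
random surjection are distributed as $Z_1,\dots,Z_m$ conditioned on the event above, and the number
of surjections is
\begin{equation}\label{eq:surjections}
  m!\,S(km,m) = (km)!\;\frac{(e^\zeta-1)^m}{\zeta^{km}}\;\Theta(m^{-1/2}) .
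\end{equation}

\section{Relating running times and surjections}\label{sec:relating}

Let $\delta$ be a surjection from the slots of $m$ states onto these states. Let $N(\delta)$ be the
number of states $w$ of degree $1$ whose only preimage is a slot of a state that also has
degree~$1$. For $0 < \rho \le 1$ we put
\[
  W_\rho(m) = \sum_\delta \rho^{N(\delta)} ,
\]
where the sum is over all such surjections. For $\rho = 1$ we have
$(2k)^{km}W_1(m)/m! = Q(m)$. The next proposition says that, when we count running times, each
state counted by $N$ may be discounted by almost a factor of~$2$.

\begin{proposition}\label{prop:main}
  For every $\rho$ with $1/2 < \rho < 1$ there is a constant $c$ such that for all $n$
  \[
    R(n) \;\le\; c \sum_{m=1}^n m^2\,(2k)^{km}\,\frac{W_\rho(m)}{m!} .
  \]
\end{proposition}

The {\em trace} of a halting machine consists of the states visited in its run on the blank tape,
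and the entries of the slots that are used in this run. A trace contains exactly one $\halt$, and it
determines the running time. (Restricting attention to traces is the idea behind the tree normal
form used in Busy Beaver searches, see~\cite{MachlinStout}.)

We call a state of a trace {\em single} if it is not initial and is the target of exactly one
instruction of the trace. The state to which this instruction belongs is its {\em parent}. A
{\em link} is a single state whose parent is single. A link $w$ with parent $v$ is {\em turning} if
the instruction with target $v$ and the instruction with target $w$ move in opposite directions.

\begin{lemma}\label{lem:turning}
  If $w$ is a turning link, then only one slot of $w$ is used.
\end{lemma}

\begin{proof}
  Let $v$ be the parent of $w$, and let $b$ be the symbol written by the instruction with
  target~$v$. Neither $v$ nor $w$ is initial. So whenever the machine is in state $w$, its last two
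  steps executed the instruction with target $v$ and then the instruction with target $w$. The first
  step wrote $b$ in some cell and left it. The second step wrote in a neighbouring cell and came
  back. Hence the machine now reads~$b$.
\end{proof}

We explain informally how this implies the proposition. Whether a link is turning depends on a
direction bit, and half of the choices for this bit leave a slot unused. An unused slot loses the
choice of a target, which is worth a factor $m$, and this is about as much as can be gained by
choosing where the unused slot is. So unused slots contribute only a constant factor to the count.
In effect, the direction bits of almost all links are prescribed.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  Fix $m$. We count the traces whose states are $1,\dots,m$, with initial state~$1$. The states of a
  trace are distinguished by the order of their first visits. Hence the $(m-1)!$ renamings of a trace
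  are all different, and they have the same running time.

  The {\em skeleton} of a trace consists of its halting slot $h$, its set $U$ of unused slots, and
  the targets of the remaining slots. In a skeleton, every state is reachable from state $1$. The
  skeleton determines which states are links. Let $u = |U|$ and let $\theta = 2\rho-1$, so that
  $0 < \theta < 1$.

  \medskip
  \textbf{Choosing the labels.}
  Fix a skeleton with $L$ links, and choose the labels of its instructions independently and
  uniformly. Order the links by their distance from state $1$. The direction of the instruction with
  target $w$ matters only for $w$ and for the links whose parent is $w$, and the latter come after
  $w$ in this order. Therefore the $L$ events ``$w$ is turning'' are independent and have
  probability $1/2$. Let $J$ be the number of turning links. If the labels yield a trace with the
  given skeleton, then $J \le u$ by Lemma~\ref{lem:turning}. Moreover,
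  \[
    \Pr[J \le u] \;\le\; \theta^{-u}\,\mathbb{E}\,\theta^J
    \;=\; \theta^{-u}\Big(\frac{1+\theta}{2}\Big)^{L} \;=\; \theta^{-u}\rho^{L} .
  \]
  So at most $(2k)^{km}\,\theta^{-u}\rho^{L}$ traces have this skeleton.

  \medskip
  \textbf{Choosing the targets.}
  Fix $h$ and $U$. We extend a skeleton to a map $\delta$ on all slots by sending $h$ to state $1$,
  and sending the slots in $U$ to arbitrary states. This gives $m^u$ extensions. All of them are
  surjective, and different skeletons have different extensions.

  Let $w$ be counted by $N(\delta)$, and let its preimage be a slot of $v$. Suppose that $v \ne 1$
  and $w \ne 1$. Then both $v$ and $w$ already have a preimage in the skeleton. Since they have
  degree $1$ in $\delta$, they are single, and $w$ is a link. At most $k+1$ counted states $w$ have
  $w = 1$ or $v = 1$. Thus $N(\delta) \le L+k+1$, and $\rho^L \le \rho^{-k-1}\rho^{N(\delta)}$. We
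  average over the extensions and sum over the skeletons with the given $h$ and $U$:
  \[
    \sum \rho^{L} \;\le\; \rho^{-k-1}\, m^{-u}\, W_\rho(m) .
  \]

  \medskip
  \textbf{Choosing $h$ and $U$.}
  For each $u$ there are at most $km\,(km)^u/u!$ choices. Hence the number of traces on the states
  $1,\dots,m$ is at most
  \[
    \rho^{-k-1}(2k)^{km}\,W_\rho(m)\; km \sum_{u \ge 0} \frac{(km)^u}{u!\,m^u\,\theta^u}
    \;=\; k\,\rho^{-k-1} e^{k/\theta}\; m\,(2k)^{km}\,W_\rho(m) .
  \]
  It remains to divide by $(m-1)!$ and to sum over $m \le n$.
\end{proof}

\section{Contrasting running times and machines}\label{sec:contrasting}

\begin{theorem}\label{th:general}
  For every number $k \ge 2$ of symbols there is an $\varepsilon > 0$ such that for all large $n$
  \[
    \LB(n) \;\le\; R(n)+1 \;\le\; e^{-\varepsilon n} D(n) .
  \]
  In particular, \eqref{eq:conjecture} is false.
\end{theorem}

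By Proposition~\ref{prop:main}, we need to show that $N(\delta)$ is linear in $m$ for all but an
exponentially small fraction of the surjections. This is to be expected: a constant fraction $p$ of
the states have degree $1$, and about a fraction $p$ of these have their preimage in a state of
degree~$1$.

\begin{proof}
  Let $p = \Pr[Z_1 = 1] = \zeta/(e^\zeta-1)$ and $\rho = 3/4$. Let $\delta$ be a uniformly random
  surjection onto $m$ states, and let $s$ be the number of its states of degree $1$. By the Chernoff
  bound, fewer than $pm/2$ of the variables $Z_1,\dots,Z_m$ equal $1$ with probability at most
  $e^{-pm/8}$. Conditioning on their sum multiplies this by at most $O(\sqrt m)$. Hence
  \begin{equation}\label{eq:fewSingles}
    \Pr[s < pm/2] \le O(\sqrt m)\,e^{-pm/8} .
  \end{equation}

  Now condition on all degrees. Give weight $\rho$ to the $ks$ slots that belong to states of
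  degree~$1$, and weight $1$ to the other slots. The preimages of the states of degree $1$ form a
  uniformly random set of $s$ slots, and $\rho^{N(\delta)}$ is the product of their weights. By
  Maclaurin's inequality, the expected value of this product is at most the $s$-th power of the mean
  weight, that is,
  \[
    \Big(1-\frac{s}{4m}\Big)^{s} \le e^{-s^2/(4m)} .
  \]
  For $s \ge pm/2$ this is at most $e^{-p^2m/16}$. Together with \eqref{eq:fewSingles} we obtain
  \[
    W_{3/4}(m) \le O(\sqrt m)\;e^{-p^2m/16}\; m!\,S(km,m) .
  \]
  Proposition~\ref{prop:main} now gives
  \[
    R(n) \;\le\; O(1)\sum_{m=1}^n m^{5/2}\,e^{-p^2m/16}\,Q(m)
    \;\le\; O(n^{7/2})\;e^{-p^2n/16}\,Q(n) .
  \]
  In the last step we used that $e^{-p^2m/16}Q(m)$ is increasing, because $Q(m+1) \ge 16\,Q(m)$. By
  Lemma~\ref{lem:machines} and \eqref{eq:pigeonhole}, the theorem holds for every positive
  $\varepsilon < p^2/16$.
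\end{proof}

From now on $k = 2$. In this case we evaluate $W_\rho$ more carefully.

\begin{theorem}\label{th:binary}
  For $2$-symbol machines and all large $n$,
  \[
    \LB(n) \le R(n)+1 \le (33.5\,n)^n \qquad\text{and}\qquad D(n) \ge (36.3\,n)^n .
  \]
\end{theorem}

\begin{proof}
  We start with $D(n)$. The equation $\zeta = 2(1-e^{-\zeta})$ implies
  $e^\zeta - 1 = \zeta/(2-\zeta)$, and its positive solution lies between $1.593$ and $1.594$. By
  \eqref{eq:surjections} and Stirling's formula,
  \[
    Q(n) = \Big(\frac{64\,n}{e\,\zeta(2-\zeta)}\Big)^{n}\,\Theta(n^{-1/2}) .
  \]
  We have $\zeta(2-\zeta) < 1.593\cdot 0.407$, and $64/(e\cdot 1.593\cdot 0.407) > 36.31$. So the
  bound on $D(n)$ follows from Lemma~\ref{lem:machines}.

  \smallskip
  To compute $W_\rho(m)$, we build a surjection in four steps. We choose the $s$ states of
  degree~$1$. We choose the set of their preimages, with a factor $\rho$ for each chosen slot that
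  belongs to one of these $s$ states. We match the chosen slots with these states. Finally, we map
  the other $2m-s$ slots to the other $j = m-s$ states, so that each of them is hit at least twice.
  Writing $[x^s]$ for the coefficient of $x^s$, this gives
  \[
    W_\rho(m) = \sum_{s+j=m} \binom{m}{s}\cdot [x^s]\big((1+\rho x)^{2s}(1+x)^{2j}\big)\cdot s!
    \cdot (2m-s)!\,[z^{2m-s}](e^z-1-z)^{j} .
  \]
  Both series have nonnegative coefficients. Hence for all $x,z>0$, the product of the two
  coefficients is at most $z^{-2m}A^sB^j$, where
  \[
    A = \frac{z\,(1+\rho x)^2}{x}\,, \qquad B = (1+x)^2\,(e^z-1-z) .
  \]
  Also $\binom ms s!\,(2m-s)! = (m!)^2\binom{m+j}{j}$. If $B < A$, then
  \[
    \frac{W_\rho(m)}{m!} \;\le\; m!\,\frac{A^m}{z^{2m}}\sum_{j\ge0}\binom{m+j}{j}\Big(\frac BA\Big)^{j}
    \;=\; m!\;\frac{A}{A-B}\,\Big(\frac{A^2}{z^2(A-B)}\Big)^{m} .
  \]
  Since $m! \le O(\sqrt m)(m/e)^m$, we get $16^m\,W_\rho(m)/m! \le O(\sqrt m)\,(\gamma m)^m$ with
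  \[
    \gamma = \frac{16\,A^2}{e\,z^2\,(A-B)} .
  \]
  Take $x = 1/4$ and $z = 1.45$. For $\rho = 1/2$ we have $A/z = 81/16$, $A = 7.340625$ and
  $B < 2.834$. Thus
  \[
    \gamma < \frac{410.0625}{e\cdot 4.506} < 33.48 .
  \]
  By continuity, $B<A$ and $\gamma < 33.49$ also hold for some $\rho > 1/2$. For this $\rho$,
  Proposition~\ref{prop:main} gives $R(n) \le n^{O(1)}(33.49\,n)^n$, and the theorem follows.
\end{proof}

\begin{remark}\label{rem:traces}
  One could replace \eqref{eq:conjecture} by a weaker conjecture, in which $D(n)$ is replaced by the
  number of traces up to renaming. This number depends on the runs of the machines, and not only on
  the form of their tables. Our proof does not decide the weaker conjecture.

  Different traces can have the same running time. Suppose that exactly two instructions lead to a
  non-initial state $v$, that both move right and write different symbols, and that both
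  instructions of $v$ move left to single states $w_0$ and $w_1$. If we complement the two written
  symbols and exchange the two slots of each $w_i$, then the head moves exactly as before. We do not
  know how to prove that a typical trace contains many such places.
\end{remark}

\section{Bounding the gap from above}\label{sec:lower}

Next we check that the gap in Theorem~\ref{th:binary} has the right order. The method is
introspection~\cite{Chaitin,BenAmramPetersen,Aaronson}, and a bound of this form is not new. We give
a proof to obtain an explicit constant.

\begin{proposition}\label{prop:lower}
  $\LB(n) \ge (4n)^n\,2^{-O(\log^3 n)}$.
\end{proposition}

A machine in which all states are reachable has $(n-1)!$ different renamings, so
$D(n) \le (4n+1)^{2n}/(n-1)! \le n^n2^{O(n)}$. With Theorem~\ref{th:binary}, the proposition implies
\[
  D(n)/\LB(n) = 2^{\Theta(n)} .
\]

\begin{lemma}\label{lem:introspection}
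  For every $m \ge 2$ and every integer $v$ with $0 \le v < (4m)^m$, there is a machine with
  $m+O(\log m)$ states that computes $m$ and $v$ from the blank tape in $m^{O(1)}$ steps. The result
  is left in a fixed format, on which any fixed program can continue.
\end{lemma}

\begin{proof}
  We write $v$ as a list of $m$ triples $(\alpha_i,\beta_i,p_i)$ with $\alpha_i,\beta_i\in\{0,1\}$
  and $p_i \in \{1,\dots,m\}$. It is stored in states $c_1,\dots,c_m$ that always move right. On
  reading $0$, state $c_i$ writes $\alpha_i$ and goes to $c_{i+1}$. On reading $1$, it writes
  $\beta_i$ and goes to $c_{p_i}$. Here $c_{m+1}$ is a state of a fixed {\em controller}.

  The controller works on a block-coded area of the tape with end markers, whose leftmost cell
  contains a $1$. It can shift this area to the right and leave a chosen symbol behind. It can also
  shift the area to the left and remember the symbol that gets covered. In this way it writes and
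  reads uncoded words to the left of its area. At the start, $O(\log m)$ further states put $m$ in the
  area.

  For $i = 1,\dots,m$, the controller writes $1\,0^{i-1}1\,0^{m+1}$ immediately to the left of its
  area. We number these cells $0,\dots,i+m+1$. It walks left to the second $1$ it meets, and enters
  cell $1$ in state $c_1$. The states $c_1,\dots,c_i$ write
  $\alpha_1\dots\alpha_{i-1}\beta_i$, and then $c_{p_i},\dots,c_m$ write
  $\alpha_{p_i}\dots\alpha_m$. So $c_{m+1}$ is reached in cell $i+m-p_i+2 \le i+m+1$. The controller
  writes a $1$ there and moves right to the next $1$, which is the beginning of its area. Then it
  reads the cells $1,\dots,i+m+1$. The position of the last $1$ determines $p_i$. The cells before it
  contain $\alpha_1,\dots,\alpha_{i-1}$, $\beta_i$ and $\alpha_m$ at known positions. After $m$ rounds
  the controller knows all triples and computes $v$. All this takes polynomial time.
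\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
  First we construct short delays: for each $t \ge 0$ there are $O(\log^2(t+2))$ states that take a
  blank tape to a blank tape in exactly $t$ steps. With $O(\ell)$ states we can write an $\ell$-bit
  counter, count it down to zero and erase it. This takes between $2^\ell$ and $C2^\ell$ steps, for
  some constant $C$. If $t \ge 2C$, we use the largest $\ell$ with $C2^\ell \le t$, and this reduces
  the remaining delay by at least $t/(2C)$. After $O(\log t)$ repetitions fewer than $2C$ steps
  remain, and for these we use one state each.

  Now let the machine of Lemma~\ref{lem:introspection} continue by counting $v$ down to zero, with a
  counter whose length depends only on $m$, and then halt. Let $T(v)$ be its running time. The
  countdown from $v+1$ consists of one decrement and the countdown from $v$. Hence, for some constant
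  $c$ and all large $m$,
  \[
    T(0) \le m^c, \qquad |T(v+1)-T(v)| \le m^c, \qquad T(v) \ge v .
  \]
  Let $1 \le t < (4m)^m$. If $t \le m^c$, we use a delay of $t-1$ steps and halt. Otherwise, let $v$
  be maximal with $T(v) \le t$. Then $t - T(v) \le m^c$, and we put a delay of $t-T(v)$ steps in
  front of the machine for~$v$. In both cases $m+O(\log^2 m)$ states suffice. Thus
  $\LB(n) \ge (4m)^m$ for some $m = n-O(\log^2 n)$.
\end{proof}

\begin{remark}
  All limit points of $\LB(n)^{1/n}/n$ lie between $4$ and $33.5$. We do not know whether this
  sequence converges.
\end{remark}

\section{Contrasting Busy Beavers and longest running programs}\label{sec:complexity}

Let $\K$ denote prefix Kolmogorov complexity. We only need logarithmic precision, so plain
complexity would give the same results. Let $M_n$ be the lexicographically first $n$-state Busy
Beaver.

\begin{theorem}\label{th:complexity}
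  For all large $n$ we have $\K(M_n) \le \log D(n) - 0.11n$. Moreover,
  \[
    n\log n + 2n - O(\log^2 n) \;\le\; \K(\BB(n)) \;\le\; n\log n + 5.07n .
  \]
\end{theorem}

\begin{proof}
  Given $n$, we can enumerate the running times of $n$-state machines without repetitions. The
  number $\BB(n)$ is determined by $n$ and its position in this enumeration, and $M_n$ can be
  computed from $n$ and $\BB(n)$. By Theorem~\ref{th:binary}, both have complexity at most
  \[
    \log R(n) + O(\log n) \;\le\; n\log n + n\log 33.5 + O(\log n) .
  \]
  The upper bounds follow, because $\log 33.5 < 5.067$ and $\log (36.3/33.5) > 0.115$.

  For the lower bound, let the machine of Lemma~\ref{lem:introspection} interpret $v$ as a program
  for an optimal plain machine, and simulate this program. With $n = m+O(\log m)$ states we can do
  this for all programs of length at most $\ell$, where
  \[
    \ell = \lfloor m\log(4m)\rfloor - 1 = n\log n+2n-O(\log^2 n) .
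  \]
  So each of these programs that halts does so within $\BB(n)$ steps. From $\ell$ and $\BB(n)$ we
  can therefore compute the first string whose plain complexity exceeds $\ell$. Hence
  $\K(\BB(n)) \ge \ell - O(\log n)$.
\end{proof}

\begin{remark}
  Another question in~\cite{Aaronson}, attributed there to Chaitin, is how many bits of advice are
  needed to compute $\BB(n+1)$ from $\BB(n)$. Since $\BB(n)$ can be computed from $n$ and
  $\BB(n+1)$, symmetry of information~\cite{LiVitanyi} gives
  \[
    \K(\BB(n+1)\mid \BB(n)) = \K(\BB(n+1)) - \K(\BB(n)) + O(\log n) .
  \]
  By the estimates above, this is at most $3.07n$ for large $n$. It remains open whether
  $O(\log n)$ bits suffice. Theorem~\ref{th:complexity} rules out one natural approach, namely to
  show that $\K(\BB(n)) = \log D(n) + O(\log n)$ by means of a more efficient introspection.
\end{remark}

\end{document}
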